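\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\GP}{GP}

\begin{document}

\title{Separability of cyclotomic schemes and generalized Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cyclotomic scheme over a finite field is determined up to isomorphism by its $2$-dimensional intersection numbers. No field is excluded and no computer calculation is used. For fixed $k$ and all sufficiently large fields, the same is proved for every coherent configuration that contains even one cyclotomic relation of order~$k$. It follows that all Paley graphs and tournaments, and all large generalized Paley graphs, have Weisfeiler--Leman dimension at most~$3$. For large Van Lint--Schrijver graphs the dimension is exactly~$3$.
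\end{abstract}

\maketitle

\section{Introduction}

Let $\mF$ be a field of order $q=p^d$, and let $M$ be the subgroup of index $k$ in $\mF^\times$. The relations
\begin{equation}\label{cyc}
\{(x,y)\in\mF\times\mF:\ y-x\in Ma\},\qquad a\in\mF,
\end{equation}
form a \emph{cyclotomic scheme}, which is \emph{nontrivial} if $k>1$. The relation with $a=1$ is the arc set of the \emph{generalized Paley graph} $\GP(q,k)$. We allow this graph to be directed; for $k=2$ it is the Paley graph or tournament.

We ask how much numerical information is needed to identify these objects. Infinitely many cyclotomic schemes are not separable, that is, not determined by their intersection numbers \cite[Example~2.6.15]{CP}. Evdokimov and Ponomarenko \cite{EP02} showed that all of them are $3$-separable, and left open whether $3$ can be lowered. Ponomarenko \cite{P21} proved $2$-separability outside a list of twenty field orders, the largest being $2^{20}$. Ryabov \cite{R26} reports a private communication from Ponomarenko that the remaining schemes are also $2$-separable, and notes that this is unpublished. Our first theorem proves that statement, by an argument which is the same for all fields.

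\begin{theorem}\label{main1}
Every cyclotomic scheme over a finite field is $2$-separable. If the scheme is nontrivial, then every fission of each of its one point extensions is schurian and separable.
\end{theorem}

We use the reduction of \cite{EP02,P21} to the scheme of $\Gamma{\rm L}(1,q)$ on $\mF^\times$. This is the case $m=p$ of the following construction. For integers $m\ge 2$ and $d\ge 1$, put $n=m^d-1$. Let $G(m,d)$ be the group of permutations $x\mapsto m^ix+a$ of $\mZ_n$, and let $C(m,d)=\inv(G(m,d))$. The next theorem removes the exceptions from \cite[Theorem~1.2]{P21}, and also lists the fissions.

\begin{theorem}\label{main2}
For all $m\ge 2$ and $d\ge 1$, the map $L\mapsto\inv(L)$ is a bijection from the subgroups of $G(m,d)$ onto the fissions of $C(m,d)$. All these fissions are separable.
\end{theorem}

The reduction just mentioned needs all the relations~\eqref{cyc}, because it uses the fact that $\mF^\times$ permutes them. A single relation usually generates less; for example, $\GP(q,k)$ may be strongly regular with $k>2$. We show that for large fields one relation is nevertheless enough.

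\begin{theorem}\label{main3}
For every $k\ge 2$ there is $q_0(k)$ such that the following holds for $q\ge q_0(k)$. Every coherent configuration on $\mF$ in which the arc set of $\GP(q,k)$ is a union of basis relations is $2$-separable, and its one point extensions are separable.
\end{theorem}

These results bound the Weisfeiler--Leman dimension (WL-dimension). For Paley graphs and tournaments, the bound $3$ was obtained in \cite[Theorem~1.3]{P21} with some exceptional orders. For $\GP(q,k)$ with $q$ large relative to $k$, Ponomarenko \cite{P25} proved the bound~$5$. The \emph{Van Lint--Schrijver graphs} are the graphs $\GP(p^{(k-1)t},k)$, where $k$ is an odd prime and $p$ is a primitive root modulo~$k$. For large $t$, he placed their WL-dimension between $3$ and $5$ and left the exact value open.

\begin{theorem}\label{main4}
The WL-dimension of every Paley graph and every Paley tournament is at most~$3$. The same bound holds for $\GP(q,k)$ whenever $q\ge q_0(k)$. For fixed $p$ and $k$ and all sufficiently large $t$, the Van Lint--Schrijver graph has WL-dimension exactly~$3$.
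\end{theorem}

We do not compute $q_0(k)$. Also, Theorem~\ref{main3} does not cover graphs such as the Peisert graphs, whose connection set is a union of several cosets of~$M$.

Theorem~\ref{main2} rests on the presentation $\langle\sigma,\tau\mid\sigma^d=1,\ \sigma\tau=\tau^m\sigma\rangle$ of $G(m,d)$. In Sections~\ref{s3} and~\ref{s4} we recover $\sigma$, $\tau$ and these two relations from the intersection numbers. For Theorem~\ref{main3}, we show in Section~\ref{s5} that the circulant scheme on the neighborhood of a vertex has few multipliers. This scheme was studied for Paley graphs by Muzychuk and Kov\'acs \cite{MK}, and for generalized Paley graphs in~\cite{P25}. In Section~\ref{s6} we deduce that the separability criterion of \cite{P21} applies. The proofs are completed in Section~\ref{s7}.

\medskip
{\bf Notation.} For a relation $r$ we write $r^*$ for its converse, and put $\alpha r=\{\beta:(\alpha,\beta)\in r\}$. The composition of relations is $r\cdot s$. Permutations act on the right. The symmetric difference of sets is denoted by~$\triangle$.

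\section{Coherent configurations}\label{s2}

Our terminology follows \cite{CP}.

\subsection{Definitions}
A \emph{coherent configuration} $\cX$ on a finite set $\Omega$ is a partition of $\Omega^2$ into \emph{basis relations} with three properties. The diagonal is a union of basis relations; the converse of a basis relation is a basis relation; and for basis relations $r,s,t$, the \emph{intersection number} $|\alpha r\cap\beta s^*|$ is the same for all $(\alpha,\beta)\in t$. The basis relation containing $(\alpha,\beta)$ is denoted by $r(\alpha,\beta)$ or $r_\cX(\alpha,\beta)$. The diagonal basis relations partition $\Omega$ into \emph{fibers}, and $\cX$ is a \emph{scheme} if there is only one fiber.

The \emph{valency} of a basis relation $r$ is the common size of the nonempty sets $\alpha r$. The \emph{indistinguishing number} of $\cX$ is the largest size of a set
$$
c(\alpha,\beta)=\{\gamma:\ r(\gamma,\alpha)=r(\gamma,\beta)\},\qquad\alpha\ne\beta.
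$$

We call $\cY$ a \emph{fission} of $\cX$, and write $\cY\ge\cX$, if $\cY$ refines $\cX$. The \emph{one point extension} $\cX_\alpha$ is the smallest fission in which $\{\alpha\}$ is a fiber. For a graph $X$, we denote by $\WL(X)$ the smallest coherent configuration in which the arc set is a union of basis relations. The orbits of a permutation group $L$ on pairs form a coherent configuration $\inv(L)$, and configurations of this form are \emph{schurian}.

\subsection{Separability}
An \emph{algebraic isomorphism} $\varphi:\cX\to\cX'$ is a bijection of basis relations that preserves the intersection numbers. It extends to the adjacency algebras, preserving matrix and entrywise products. It also restricts to an algebraic isomorphism on every coherent configuration of which $\cX$ is a fission.

The configuration $\cX$ is \emph{separable} if every algebraic isomorphism from $\cX$ is induced by a bijection of points. It is \emph{$2$-separable} if this holds for those algebraic isomorphisms that extend to the $2$-extensions \cite{EP00}. We need only the following known facts.

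\begin{lemma}\label{known}
Let $\cX$ be a coherent configuration on $n$ points, with maximal valency $K$ and indistinguishing number~$c$.
\begin{enumerate}
\item[(i)] If $K=1$, then $\cX$ is schurian and separable \cite[Theorem~3.3.19]{CP}.
\item[(ii)] If $\{\alpha\}$ is a fiber, then $\cX$ is separable (schurian) if and only if its restriction to $\Omega\setminus\{\alpha\}$ is \cite[Lemma~2.5]{P21}.
\item[(iii)] If some $\cX_\alpha$ is separable, then $\cX$ is $2$-separable \cite[Theorem~4.6(1)]{EP00}. If moreover $\cX=\WL(X)$, then $X$ has WL-dimension at most~$3$ \cite[proof of Theorem~1.3]{P21}.
\item[(iv)] If $n>3cK(K-1)$, then every fission of $\cX$ is separable \cite[Corollary~5.4]{P21}.
\end{enumerate}
\end{lemma}

\subsection{Cyclotomic and circulant schemes}
Let $\cX$ be a nontrivial cyclotomic scheme. Then $\aut(\cX)\le{\rm A}\Gamma{\rm L}(1,q)$ by McConnel's theorem \cite{McC}, and $\cX_0$ is schurian by \cite[Theorem~1.2]{EP02}. Identifying $\mF^\times$ with $\mZ_{q-1}$ gives the following reduction, used in \cite[Section~6]{P21}.

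\begin{lemma}\label{red}
The restriction of $\cX_0$ to $\mF^\times$ is a fission of $C(p,d)$.
\end{lemma}

Consider a scheme on a cyclic group $G$ that is invariant under multiplication by~$G$. Its \emph{basic sets} are the sets $1r$, where $r$ is a basis relation. The structure theory of Leung and Man \cite{LM}, in the form given in \cite[Sections~5 and~6]{EP02}, yields the following alternative.

\begin{lemma}\label{circ}
One of the following holds:
\begin{enumerate}
\item[(a)] the basic sets are the orbits of a subgroup of $\aut(G)$;
\item[(b)] there are subgroups $1<L\le U<G$ such that $U$ is a union of basic sets, and each basic set outside $U$ is a union of $L$-cosets;
\item[(c)] $G=G_1\times G_2$ with $|G_1|\ge 4$, and each basic set has the form $T$ or $(G_1\setminus\{1\})T$ with $T\subseteq G_2$.
\end{enumerate}
\end{lemma}

\section{Lines in the scheme $C(m,d)$}\label{s3}

In this section and the next, $m,d\ge2$, $n=m^d-1$, $C=C(m,d)$, and $H=\{1,m,\dots,m^{d-1}\}\subseteq\mZ_n$. The basis relations of $C$ are $s_x=\{(a,b):b-a\in xH\}$. The pairs in $s=s_1=s_m$ are called \emph{arcs}; there are $nd$ of them.

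Represent $x\in\mZ_n$ by an integer between $1$ and $n$, and let $w(x)$ be the sum of its $d$ digits in base~$m$. Multiplication by $m$ shifts the digits cyclically, so $w$ is constant on $xH$.

\begin{lemma}\label{dig}
Let $x$ be a sum of $i\ge1$ elements of $H$.
\begin{enumerate}
\item[(i)] We have $w(x)\le i$. If no summand occurs $m$ or more times, then the multiplicities of the summands are the digits of $x$, and $w(x)=i$.
\item[(ii)] If $i\le m$, then $x$ and $i$ determine the summands up to order.
\end{enumerate}
In particular, a nonzero element has at most one expression $g-g'$ with $g,g'\in H$.
\end{lemma}

\begin{proof}
Replacing $m$ copies of $g\in H$ by $mg$ preserves the sum and decreases the number of summands. This process ends with the digit expansion of an integer between $1$ and $n$, which proves~(i). In (ii), the only case not covered by (i) is that of $m$ equal summands $g$. It is recognized by $w(x)=1<i$, and then $x=mg$ determines~$g$. The last assertion is (ii) for $i=2$.
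\end{proof}

Let $\varphi:C\to\cX'$ be an algebraic isomorphism. We keep the names $s_x$ for the basis relations of~$\cX'$. The number of walks of a given length joining a pair in $s_x$ is the same in $\cX'$ as in~$C$. Hence Lemma~\ref{dig}(ii) gives the following.
\begin{enumerate}
\item[(W)] For $1\le i\le m$, a pair is joined by exactly one walk of length $i$ if and only if it lies in~$s_i$. No pair is joined by three walks of length~$2$.
\end{enumerate}

Define two maps on the arcs of $\cX'$:
\begin{align*}
(\alpha,\beta)\tau&=(\beta,\gamma),&&\text{where }\gamma\in\beta s\cap\alpha s_2,\\
(\alpha,\beta)\sigma&=(\alpha,\gamma),&&\text{where }\gamma\in\alpha s\cap\beta s_{m-1}.
\end{align*}
By Lemma~\ref{dig}, each of the equations $1+g=2g'$ and $m-g=(m-1)g'$ has only the solution $g=g'=1$ in~$H$, and $g-1=(m-1)g'$ has only the solution $(g,g')=(m,1)$. So the relevant intersection numbers equal~$1$, and $\tau,\sigma$ are well-defined permutations. In $C$ itself they send $(a,a+g)$ to $(a+g,a+2g)$ and $(a,a+mg)$, respectively.

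The \emph{line} of an arc $e$ is the sequence of points $\alpha_i=\alpha_i(e)$ given by $e\tau^i=(\alpha_i,\alpha_{i+1})$.

\begin{lemma}\label{line}
We have $(\alpha_0,\alpha_i)\in s_i$ for $1\le i\le m$. Consequently, $e\sigma=(\alpha_0,\alpha_m)$.
\end{lemma}

\begin{proof}
By (W), a pair in $s_i$ is joined by a unique walk of length~$i$. Each subwalk of length $2$ is then the only one joining its ends, so these ends form a pair in $s_2$. Thus the walk is a segment of a line. It follows that the image of the map $e\mapsto(\alpha_0(e),\alpha_i(e))$ contains~$s_i$. By Lemma~\ref{dig}(ii), $|s_i|=nd=|s|$, so the image equals $s_i$. In particular, $(\alpha_0,\alpha_m)\in s$ and $(\alpha_1,\alpha_m)\in s_{m-1}$.
\end{proof}

\begin{lemma}\label{rot}
The $d$ arcs leaving any point form one cycle of $\sigma$.
\end{lemma}

\begin{proof}
Write $e\sigma^j=(\alpha,\beta_j)$. It suffices to prove that $(\beta_0,\beta_j)\in s_{m^j-1}$ for $1\le j\le d-1$, since then $\beta_j\ne\beta_0$. The case $j=1$ is the definition of~$\sigma$.

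Assume the claim for some $j\le d-2$. Then $r(\beta_0,\beta_{j+1})=s_y$, where $y=m^j-1+(m-1)m^i$ for some $0\le i<d$. Both points lie in $\alpha s$, so $y\in H-H$. This means that the digits of $y$ equal $m-1$ on a cyclic interval and $0$ elsewhere.

If $i\ge j$, the nonzero digits are in positions $0,\dots,j-1$ and $i$. Hence $i=j$ or $i=d-1$, and $y\in(m^{j+1}-1)H$, as required.

If $i<j$, then $y=m^j+(m-2)m^i+(m^i-1)$. The digit in position $j$ is $1$, so $m=2$. The digits in positions $i$ and $d-1$ are then zero, which forces $i=0$. Thus $s_y=s=s_{m-1}$, and so $\beta_{j+1}=\beta_1$. This gives $\beta_j=\beta_0$, contrary to the assumption.
\end{proof}

\begin{lemma}\label{rel}
We have $\sigma\tau=\tau^m\sigma$.
\end{lemma}

\begin{proof}
Let $e=(\alpha,\beta)$, and put $\gamma=\alpha_m(e)$ and $\delta=\alpha_{m+1}(e)$. By Lemma~\ref{line}, the pairs $(\alpha,\gamma)$, $(\beta,\delta)$, $(\gamma,\delta)$ are arcs, and $(\beta,\gamma)\in s_{m-1}$. Moreover, $e\tau^m=(\gamma,\delta)$ and $e\sigma\tau=(\gamma,\varepsilon)$, where $\varepsilon$ is the only point of $\gamma s\cap\alpha s_2$. We must show that $(\delta,\varepsilon)\in s_{m-1}$.

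We first prove that
\begin{equation}\label{be}
(\beta,\varepsilon)\in s_{2m-1}.
\end{equation}
Put $\Lambda=\alpha(s\cdot s)\cap\beta(s_{m-1}\cdot s)$. Since $s=s_m\subseteq s_{m-1}\cdot s$, the set $\Lambda$ contains $\beta s\cup\gamma s$. This union has $2d-1$ points, by the last assertion of Lemma~\ref{dig}.

The size of $\Lambda$ can be computed in $C$, for $(\alpha,\beta)=(0,1)$. There, an element of $\Lambda$ has weight at most $2$ and has the form $1+(m-1)g+g'$ with $g,g'\in H$. By Lemma~\ref{dig}(i), one of these $m+1$ summands occurs at least $m$ times. Thus $g=1$, or $g=g'$, or $m=2$ and $g'=1$. In each case the element lies in $(1+H)\cup(m+H)$. So $|\Lambda|\le 2d-1$, and therefore $\Lambda=\beta s\cup\gamma s$ in~$\cX'$.

The point $2m$ of $C$ shows that $\Lambda$ contains a point $\lambda\in\alpha s_2\cap\beta s_{2m-1}$. As $w(2m-1)=m>1$, we have $\lambda\notin\beta s$. Hence $\lambda\in\gamma s$, so $\lambda=\varepsilon$. This proves~\eqref{be}.

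Now $\delta$ and $\varepsilon$ are distinct points of $\gamma s$. So $r(\delta,\varepsilon)=s_{m^j-1}$ for some $1\le j<d$. The triangle $\beta,\delta,\varepsilon$ shows that
$$
y=m^j-1+m^i\in(2m-1)H
$$
for some $0\le i<d$. If $i\ge j$, then $m=w(y)=j(m-1)+1$, so $j=1$ and we are done.

Suppose that $i<j$. Then $y=m^j+(m^i-1)$, and $w(y)=m$ gives $i=1$. Thus $j\ge2$, and the nonzero digits of $y$ are $m-1$ in position $0$ and $1$ in position~$j$. In an element of $(2m-1)H$, the digit $m-1$ is immediately followed by the digit~$1$. Hence $m=2$ and $j=d-1\ge 2$. In this case $2^{d-1}-1=-2^{d-1}$ in $\mZ_n$, so $(\varepsilon,\delta)$ is an arc. So is $(\alpha,\varepsilon)$, because $s_2=s$. The points $\beta,\gamma,\varepsilon$ are distinct, since $s_1$ and $s_3$ are irreflexive for $d\ge3$. They give three walks of length $2$ from $\alpha$ to $\delta$, contrary to~(W).
\end{proof}

\begin{lemma}\label{graph}
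For each arc $e$ of $\cX'$, the map $f:i\mapsto\alpha_i(e)$ is a bijection from $\mZ_n$ onto the points of $\cX'$, and $s^f=\varphi(s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rel}, $\sigma^j\tau=\tau^{m^j}\sigma^j$ for all $j\ge0$. Since $\sigma^d=1$, we get $\tau^n=1$, and each element of $\langle\sigma,\tau\rangle$ has the form $\tau^i\sigma^j$. The graph $s$ is strongly connected in $C$, and hence in~$\cX'$. By Lemma~\ref{rot}, the group $\langle\sigma,\tau\rangle$ is therefore transitive on arcs. So every point is the tail $\alpha_i$ of some arc $e\tau^i\sigma^j$. There are $n$ points, so $f$ is a bijection. Finally, the head of $e\tau^i\sigma^j$ is the tail of $e\tau^i\sigma^j\tau=e\tau^{i+m^j}\sigma^j$, which is $\alpha_{i+m^j}$.
\end{proof}

\section{From arcs to arbitrary pairs}\label{s4}

The first lemma combines Newton's identities with the congruence behind Schur's multiplier theorem.

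\begin{lemma}\label{gen}
The bijection $f$ of Lemma~\ref{graph} induces $\varphi$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the matrices $A$ in the rational adjacency algebra of $C$ such that $A^f=\varphi(A)$. This is a subalgebra with identity, closed under entrywise products. Let $T$ be the permutation matrix of $x\mapsto x+1$, and put $P_i=\sum_{g\in H}T^{ig}$. This is a positive multiple of the adjacency matrix of~$s_i$. We know that $P_1\in\mathcal A$, and we need $P_i\in\mathcal A$ for all~$i$.

For $1\le i\le d$, the elements $ig$ with $g\in H$ are distinct. Indeed, otherwise $n$ divides $i(m^j-1)$ for a proper divisor $j$ of $d$, and then $i\ge m^{d-j}+1\ge 2^{d/2}+1>d$. Thus $P_i$ is a $0$-$1$ matrix. If $\ell$ is a prime divisor of such an $i$, then $P_i\equiv(P_{i/\ell})^\ell\pmod\ell$. So $P_i$ is obtained from $(P_{i/\ell})^\ell$ by applying a polynomial without constant term to the entries. By induction, $P_1,\dots,P_d\in\mathcal A$.

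The $P_i$ are the power sums of the $d$ commuting matrices $T^g$. By Newton's identities, all of them are rational polynomials in $P_1,\dots,P_d$.
\end{proof}

A pair $(a,b)$ \emph{determines} a point $x$ of $C$ if no other point $y$ satisfies $r(a,y)=r(a,x)$ and $r(b,y)=r(b,x)$.

\begin{lemma}\label{det}
For any points $a$ and $x$ of $C$, some arc leaving $a$ determines~$x$.
\end{lemma}

\begin{proof}
We may assume that $a=0$. Suppose that $(0,g)$ does not determine $x$. Then there are $u,v\in H$ with $xu\ne x$ and $xu-g=(x-g)v$. Putting $t=vu^{-1}$, we obtain
$$
x(t-1)=gt-gu^{-1}.
$$
If both sides were zero, then $t=u^{-1}$ and $xt=x$, contrary to $xu\ne x$. Hence $t\ne1$, and by Lemma~\ref{dig} the element $t$ determines $gt$, and so~$g$. Thus at most $d-1$ of the $d$ arcs fail.
\end{proof}

\section{Multipliers in a generalized Paley graph}\label{s5}

In this section and the next, $k\ge2$ is fixed and $q$ is sufficiently large. Implied constants depend only on $k$, unless stated otherwise. We put
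$$
n=q-1,\qquad h=|M|=n/k,\qquad \cX=\WL(\GP(q,k)),
$$
and denote by $\cY$ the restriction of $\cX_0$ to $\mF^\times$. Multiplication by $M$ and the Frobenius map are automorphisms of $\cY$, and $M$ is a fiber of~$\cY$.

\subsection{The multiplier group}
For $a\in\mF^\times$, let $\xi_a(x)=1_M(x-a)-1/k$, and put $\nu=(k-1)/k^2$. Then
\begin{equation}\label{xi}
\xi_a^2=\nu+(1-2/k)\xi_a,\qquad \xi_a(xy)=\xi_{a/y}(x)\quad(y\in M).
\end{equation}
For $x\ne a$, we have $k\xi_a(x)=\sum\chi(x-a)$, summed over the characters $\chi\ne1$ with $\chi^k=1$. Let $T$ be a coset of a subgroup of $\mF^\times$. Its indicator is a combination of multiplicative characters whose coefficients have total absolute value~$1$. Weil's bound \cite[Theorem~5.41]{LN} and \eqref{xi} therefore give
\begin{equation}\label{weil}
\sum_{x\in T}\xi_{a_1}(x)\cdots\xi_{a_r}(x)=O(\sqrt q)
\end{equation}
whenever $r\le4$ and some $a_i$ occurs exactly once. In particular,
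\begin{equation}\label{diff}
|\{x\in T:\ \xi_a(x)\ne\xi_b(x)\}|=\sum_{x\in T}(\xi_a(x)-\xi_b(x))^2=2\nu|T|+O(\sqrt q)\qquad(a\ne b).
\end{equation}

The next lemma is essentially \cite[Lemma~6.1]{P25}; we include a short proof.

\begin{lemma}\label{orbit}
The basic sets of the scheme induced by $\cY$ on $M$ are the orbits of a group $B\le\mZ_h^\times$, acting by $x\mapsto x^t$. This group contains $p$.
\end{lemma}

\begin{proof}
Suppose that case (b) or (c) of Lemma~\ref{circ} holds. In case (b), take $1\ne\rho\in L$ and $\Sigma=U$. In case (c), take $1\ne\rho\in G_1$ and $\Sigma=G_2\cup\rho^{-1}G_2$. Then $|\Sigma|\le h/2$, and $x$ and $\rho x$ lie in the same basic set for all $x\in M\setminus\Sigma$. As $\xi_1$ is constant on basic sets, $\xi_1=\xi_{1/\rho}$ on $M\setminus\Sigma$. This contradicts \eqref{diff}, applied to $M$ and to the cosets making up~$\Sigma$. So case (a) holds. The Frobenius map preserves the basic set of a generator, whence $p\in B$.
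\end{proof}

The rest of the section is devoted to the following estimate.

\begin{theorem}\label{small}
If $d\ge2$ and $q$ is sufficiently large, then $|B|\le q^{1/40}$.
\end{theorem}

From now on, $\langle i\rangle$ is the least nonnegative residue of $i$ modulo $n$. The digits of $i\in\mZ_n$ are the base $p$ digits of $\langle i\rangle$, and $w(i)$ is their sum. We write $i\preceq j$ if each digit of $i$ is at most the corresponding digit of~$j$.

Call a function $f$ on $\mF$ \emph{admissible} if $f(y-x)$ depends only on $r_\cX(x,y)$. We shall choose an admissible function of the form
\begin{equation}\label{f}
f(z)=\sum_{u\in U}c_uz^{uh},\qquad \varnothing\ne U\subseteq\{1,\dots,k-1\},\quad c_u\in\mF^\times.
\end{equation}
For $x\in M$ we then have $f(1-x)=\sum_{j\in\mZ_h}\gamma(j)x^j$, where
\begin{equation}\label{gamma}
\gamma(j)=\sum_{u\in U}\sum_{v=0}^{k-1}c_u\,b_u(j+vh),\qquad b_u(i)=(-1)^{\langle i\rangle}\binom{uh}{\langle i\rangle}\in\mF_p.
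\end{equation}
Since $f(1-x)$ is constant on basic sets, $\gamma(tj)=\gamma(j)$ for $t\in B$.

Regard $\gamma$ as a function on $\mZ_n$ with period $h$, and lift each $t\in B$ to a unit of $\mZ_n$. Let $S$ be the support of~$\gamma$. By Lucas' theorem, the support of $b_u$ is the box $P_u=\{i:i\preceq uh\}$. Thus
\begin{equation}\label{S}
tS=S\quad(t\in B),\qquad S\subseteq S^\circ:=\bigcup_{u\in U}\bigcup_{v=0}^{k-1}(P_u-vh).
\end{equation}
The idea is that $S$ overlaps its translate by a power of $p$ substantially, and that few other translates do so.

\subsection{Small characteristic}

\begin{lemma}\label{smallp}
For each fixed $p$, we have $|B|\le q^{1/40}$ for all sufficiently large~$d$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $p$. Take $f(z)=\sum_{u=1}^{k-1}z^{uh}$. This function is constant on each of $\{0\}$, $M$ and $\mF^\times\setminus M$, so it is admissible.

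Let $Q$ be the least power of $p$ with $Q>1$ and $Q\equiv1\pmod k$, and write $q=Q^\ell$. For $L\ge1$, put $h_L=(Q^L-1)/k$, and let $W_u^L$ be the set of integers $y\ge 0$ with $y\preceq uh_L$. All $L$ digits of $uh_L$ in base $Q$ equal $uh_1<Q-1$. Hence $|W_u^L|=|W_u^1|^L$ and $P_u=W_u^\ell$. Fix $u$ for which $|W_u^1|$ is largest.

{\bf Step 1: $S$ contains a large box.} We claim that, modulo $Q^2-1$,
$$
W_u^2+vh_2\not\subseteq W_{u'}^2\qquad\text{whenever }(u',v)\ne(u,0).
$$
Otherwise the two sets are equal, by the choice of $u$. For $v=0$ this gives $u=u'$. For $v\ne0$, the set $W_u^2$ contains the nonzero residue $-vh_2$, and hence also $-vh_2-p^i$ for some $i$. Then $-p^i\in W_{u'}^2$. But $-p^i$ has only one digit different from $p-1$, whereas $u'h_2$ has at least two. This proves the claim.

Choose $y\in W_u^2$ with $y+vh_2\notin W_{u'}^2$ modulo $Q^2-1$. In particular, $y+vh_2\ne Q^2-1$. Suppose that the base $Q$ expansion of $j$ contains two consecutive copies of the two-digit word~$y$. The residue $\langle j+vh\rangle$ is obtained by adding modulo $q$, with an initial carry $0$ or~$1$. The carry out of the lower copy of $y$ does not depend on the carry into it. So the upper copy turns into the residue of $y+vh_2$ modulo $Q^2-1$, and $j+vh\notin P_{u'}$.

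Doing this for all pairs $(u',v)\ne(u,0)$ prescribes at most $4k^2$ digits in base $Q$. The elements of $P_u$ with these digits form a box $P'$ with $|P_u|=O(|P'|)$. For $j\in P'$, exactly one term of \eqref{gamma} is nonzero, so $P'\subseteq S$. For large $d$, some base $p$ digit, say the one in position $i$, takes at least two values on $P'$. By \eqref{S},
$$
|S\cap(S+tp^i)|=|S\cap(S+p^i)|\ge|P'|/2\qquad(t\in B).
$$
Now use $S\subseteq S^\circ$. For each $t\in B$ there are $u_1,u_2$ with $|W_{u_1}^1|\ge|W_{u_2}^1|$, and $x\equiv\pm tp^i\pmod h$, such that
\begin{equation}\label{pop}
|(P_{u_1}+x)\cap P_{u_2}|\ge c\,|P_{u_1}|,
\end{equation}
where $c>0$ is a constant.

{\bf Step 2: few $x$ satisfy \eqref{pop}.} Put $L=100$ and
$$
Y=\{y\in\mZ_{Q^L}:\ W_{u_1}^L+y\subseteq W_{u_2}^L\}.
$$
By comparing sizes, $Y$ is empty or a coset of the stabilizer of $W_{u_2}^L$ in $\mZ_{Q^L}$. This stabilizer is contained in $W_{u_2}^L$. It does not contain $Q^{L-1}$, because $(Q-1)Q^{L-1}\notin W_{u_2}^L$. Hence $|Y|<Q$.

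Split the base $Q$ digits of $x$ into $\lfloor\ell/L\rfloor$ windows of length $L$ and a remainder. Call a window \emph{bad} if its value $y$ satisfies $y\notin Y$ and $y+1\notin Y$. Choose $j\in P_{u_1}$ uniformly at random, and add $x$ from the lowest digit upwards, with a fixed initial carry. In a bad window, whatever the incoming carry, the result falls outside $W_{u_2}^L$ with conditional probability at least $Q^{-L}$. If $x$ has $b$ bad windows, then \eqref{pop} gives $c\le2(1-Q^{-L})^b$, so $b=O(1)$. Each of the other windows has at most $2Q$ possible values. The number of possible $x$ is therefore at most $\ell^{O(1)}(2Q)^{\ell/L}\le \ell^{O(1)}q^{1/50}$, and the lemma follows.
\end{proof}

\subsection{Large characteristic}
Here $p$ is sufficiently large in terms of $k$ alone. We first choose $f$ so that $S^\circ$ is not too large.

\begin{lemma}\label{choice}
There is an admissible function \eqref{f} such that every $u\in U$ minimizes $w(uh)$ over $1\le u<k$.
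\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\mF$, and let $\mathfrak p$ be a prime above $p$ in the field of $pn$-th roots of unity. Let $\chi$ be the character with $\chi(z)\equiv z^h\pmod{\mathfrak p}$, and put $G_u=\sum_{a\ne0}\chi^{-u}(a)\psi(a)$. By Stickelberger's theorem \cite[Chapter~11]{BEW}, $G_u$ has $\mathfrak p$-adic valuation $w(uh)$ for $1\le u<k$. Fix $u_0$ minimizing this valuation.

The eigenvalues of $\GP(q,k)$ are $h$ and the numbers
$$
\eta(a)=\frac1k\sum_{u\in\mZ_k}G_{-u}\,\chi^{-u}(a),\qquad a\ne0,
$$
which satisfy $|\eta(a)|\le\sqrt q<h$. For a level set $R\subseteq\mF^\times$ of $\eta$, write $1_R=\sum_ur_u\chi^{-u}$. Since $G_{-u_0}\ne0$, we can choose $R$ with $r_{u_0}\ne0$. Each $kr_u$ is a sum of at most $k$ roots of unity of order dividing~$k$. So all $r_u$ are $\mathfrak p$-integral, and $r_{u_0}$ is a $\mathfrak p$-unit if $p>k^k$.

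The spectral projections of the adjacency matrix are polynomials in it. Hence the function $\sum_{a\in R}\psi(az)$ is admissible. For $z\ne0$ it equals $\sum_ur_uG_u\chi^u(z)$. Subtract the term with $u=0$, divide by $G_{u_0}$, and set the value at $z=0$ to zero. Reduction modulo $\mathfrak p$ gives the required function.
\end{proof}

Fix such an $f$, and assume from now on that $d\ge2$. As $f(z^p)=f(z)$, we have $pS^\circ=S^\circ$.

For $l\in\mZ_d$, let $\theta_l(j)\in[0,1)$ be the fractional part of $p^lj/n$. Its base $p$ expansion is a cyclic shift of the digits of $j$, repeated periodically. In particular, $w(j)=(p-1)\sum_l\theta_l(j)$, and $i\preceq j$ implies $\theta_l(i)\le\theta_l(j)$ for all~$l$. For $0<v<k$, each $\theta_l(vh)$ belongs to $\{1/k,\dots,(k-1)/k\}$.

Put $\theta=\theta_{d-1}$. Then $p\theta(j)$ is within $1$ of the last digit of $j$. Let $\delta(j)$ be the distance from $\theta(j)$ to $\frac1k\mZ$, and call $j$ \emph{critical} if $\delta(j)\le2/p$.

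Suppose that $j$ is not critical, and let $i=\langle j+vh\rangle$. The last digit of $i$ is different from $p-2$, from $p-1$, and from the last digit of $uh$. Hence $\langle j+1+vh\rangle=i+1$, and
\begin{equation}\label{rec}
b_u(i+1)=b_u(i)\,\frac{i-uh}{i+1},\qquad\text{where }i-uh,\ i+1\ne0\text{ in }\mF_p.
\end{equation}
In particular, if exactly one of $j$ and $j+1$ lies in $S^\circ$, then $j$ is critical. Note also that each $P_u$, and hence $S^\circ$, is a union of intervals of at least $p/k$ consecutive residues.

\begin{lemma}\label{noise}
There is $\kappa=\kappa(k)>0$ such that $|S^\circ\setminus S|=O(p^{-\kappa}|S^\circ|)$.
\end{lemma}

\begin{proof}
The set $S^\circ$ consists of $O(|S^\circ|/p)$ critical points and $O(|S^\circ|/p)$ intervals of noncritical points, each of length less than~$p$. It suffices to show that $\gamma$ has $O(p^{1-\kappa})$ zeros on each such interval. Write its points as $j_0+z$, where $z=0,1,\dots$

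By \eqref{rec}, each term of \eqref{gamma} vanishes everywhere or nowhere on the interval. The nonvanishing terms $T_1,T_2,\dots$ satisfy
$$
\frac{T_i(z+1)}{T_i(z)}=\frac{z-\alpha_i}{z-\alpha_i'},\qquad \alpha_i=uh-\langle j_0+vh\rangle,\quad\alpha_i'=-1-\langle j_0+vh\rangle,
$$
where $(u,v)$ is the label of $T_i$. View $\mF_p$ inside the circle $\mathbb R/p\mZ$, and mark on this circle the $k$ equally spaced points $z_a=-\langle j_0\rangle+p\theta(ah)$, $a\in\mZ_k$. Then $\alpha_i$ and $\alpha_i'$ are within distance $3$ of $z_{a_i}$ and $z_{a_i'}$, where $(a_i,a_i')=(u-v,-v)$. These pairs are distinct for distinct $i$, and $a_i\ne a_i'$.

Put $\kappa_r=3^{-r}$. We prove the following by induction on $r$: if $R_1,\dots,R_r$ are nonzero polynomials over $\mF$ of degree at most $p^{\kappa_r}$, then $\sum_{i\le r}R_iT_i$ has fewer than $p^{1-\kappa_r}$ zeros on the interval. Since $r\le k^2$, this will prove the lemma. The case $r=1$ is clear.

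Let $r>1$, and suppose that there are at least $p^{1-\kappa_r}$ zeros. Considering the gaps between consecutive zeros, we find $1\le s\le3p^{\kappa_r}$ such that $z$ and $z+s$ are both zeros for at least $p^{1-2\kappa_r}/6$ values of~$z$. Write $T_i(z+s)=\rho_i(z)T_i(z)$, where
$$
\rho_i(z)=\prod_{a=0}^{s-1}\frac{z+a-\alpha_i}{z+a-\alpha_i'}.
$$
Eliminating $T_r$, we obtain for all these $z$ that
$$
\sum_{i<r}\bigl(R_i(z+s)R_r(z)\rho_i(z)-R_i(z)R_r(z+s)\rho_r(z)\bigr)T_i(z)=0.
$$
After clearing denominators, the coefficients have degree at most $2p^{\kappa_r}+rs\le p^{\kappa_{r-1}}$, and there are at least $p^{1-\kappa_{r-1}}$ zeros. This contradicts the induction hypothesis, provided that no coefficient is identically zero.

If the $i$th coefficient is zero, then $R(z+s)/R(z)=\rho_r(z)/\rho_i(z)$, where $R=R_i/R_r$. The zeros and poles of the right side form clusters within distance $s+3$ of the marked points. The multisets $\{a_r,a_i'\}$ and $\{a_r',a_i\}$ are different. So in some cluster the orders add up to a nonzero multiple of~$s$. The function $R$ has at most $2p^{\kappa_r}$ zeros and poles. We can therefore choose an arc $J$ of $\mF_p$ that contains this cluster and meets no other, such that $R$ has no zero or pole within distance $s$ of either end of~$J$. But then the orders of $R(z+s)/R(z)$ on $J$ add up to zero, a contradiction.
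\end{proof}

Put $N(x)=|S^\circ\triangle(S^\circ+x)|$. This function is even and subadditive. Since the maximal intervals of $S^\circ$ have length at least $p/k$,
\begin{equation}\label{Na}
N(a)\le 2ka|S^\circ|/p\qquad(a=1,2,\dots).
\end{equation}

\begin{lemma}\label{shift}
There is $c=c(k)>0$ such that $N(x)\ge c|S^\circ|/\log p$ whenever $\delta(x)\ge1/(4k)$.
\end{lemma}

\begin{proof}
Let $1\le a\le p/(20k)$. Suppose that exactly one of $j$ and $j+a$ lies in $S^\circ$. Then one of $j,\dots,j+a-1$ is critical, so $\delta(j)\le1/(10k)$. Hence $\delta(j+x)>1/(10k)$, so $j+x$ and $j+x+a$ lie both inside or both outside $S^\circ$. Thus $j$ or $j+a$ belongs to $S^\circ\triangle(S^\circ-x)$, and we get $N(a)\le2N(x)$. By subadditivity,
\begin{equation}\label{NN}
N(a)=O(N(x))\qquad(|a|<p).
\end{equation}

Let $\tilde S\subseteq\{0,\dots,p-1\}^d$ be the set of digit vectors of the integers $0\le j\le n$ whose residues lie in $S^\circ$. It has $|S^\circ|+1$ elements and is invariant under cyclic shifts. We claim that
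\begin{equation}\label{dens}
\log(q/|\tilde S|)\ge c_1d\qquad\text{for some }c_1=c_1(k)>0.
\end{equation}
Each digit of $uh$ is at most $p(1-1/k)$, so $|\tilde S|\le2k^2(1-\frac1{2k})^dq$. This proves the claim for $d$ large in terms of~$k$.

For the remaining $d$, consider those $j$ for which $0<\theta_0(j)<1/k$ and $\theta_l(j)>1-1/k$ for all $l\ne0$. There are at least $(2k)^{-d}q$ of them, and it suffices to show that none lies in $S^\circ$. Suppose that $j+vh\preceq uh$ with $u\in U$. As $\theta_1(j)>\theta_1(uh)$, we have $v\ne0$. The inequalities $\theta_l(j+vh)\le\theta_l(uh)$ then give $\theta_l(vh)\le\theta_l(uh)$ for all $l$, with strict inequality for $l=0$. Thus $w(vh)<w(uh)$, contrary to Lemma~\ref{choice}. This proves~\eqref{dens}.

Choose $j\in\tilde S$ uniformly at random. Let $p\mu(j)$ be the number of vectors in $\tilde S$ that differ from $j$ at most in the last digit. The entropy of $j$ is at least the sum of the entropies of its digits, each conditioned on all the others. By cyclic symmetry, this says that $\log|\tilde S|\ge d\,\mathbb E\log(p\mu)$. So $\mathbb E(-\log\mu)\ge c_1$ by~\eqref{dens}. Since $1/p\le\mu\le1$, we have $-\log\mu\le2(1-\mu)\log p$, and hence
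$$
\frac{c_1p|\tilde S|}{2\log p}\le p|\tilde S|\,\mathbb E(1-\mu)\le2\sum_{|a|<p}N(a).
$$
Now apply~\eqref{NN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
By Lemma~\ref{smallp}, we may assume that $p$ is large in terms of~$k$. Put $a_0=\lfloor cp/(4k\log p)\rfloor$, with $c$ as in Lemma~\ref{shift}. Let $t\in B$ and $1\le a\le a_0$. By \eqref{S}, we have $|S\triangle(S+at)|=|S\triangle(S+a)|$. Therefore \eqref{Na} and Lemma~\ref{noise} give
$$
N(at)\le N(a)+4|S^\circ\setminus S|<c|S^\circ|/\log p.
$$
By Lemma~\ref{shift}, $a\,\theta(kt)$ is at distance less than $1/4$ from an integer. This holds for all $a\le a_0$, so $\theta(kt)$ is within $1/(4a_0)$ of an integer. The same applies to each $tp^l\in B$. Hence every digit of $kt$ is within $O(\log p)$ of $0$ or~$p$. Since $kt\in\mZ_n$ determines $t\in\mZ_h$, we conclude that $|B|\le(O(\log p))^d\le q^{1/40}$.
\end{proof}

\section{Valency and indistinguishing number}\label{s6}

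We now pass from the fiber $M$ to the whole of $\cY$, assuming that $|B|\le q^{1/40}$. The \emph{cells} of a point $z\in\mF^\times$ are the nonempty sets $zr\subseteq M$, where $r$ is a basis relation of~$\cY$. By coherence,
\begin{equation}\label{cell}
r(z,y)=r(z,y')\quad\Longrightarrow\quad\sum_{x\in D}\xi_y(x)=\sum_{x\in D}\xi_{y'}(x)\ \text{ for each cell $D$ of $z$}.
\end{equation}

\begin{lemma}\label{val}
The maximal valency $K$ of $\cY$ is $O(|B|^4)=O(q^{1/10})$.
\end{lemma}

\begin{proof}
Regard the $\xi_y$ as vectors in $\mathbb R^M$. For $z\in M$, let $\Pi_z$ be the orthogonal projection onto the functions constant on the cells of~$z$. These cells are the sets $zD$, where $D$ is an orbit of $B$. For any $y\in\mF^\times$, formulas \eqref{xi} and \eqref{weil} give
$$
\sum_{z\in M}\|\Pi_z\xi_y\|^2\ge\frac1{|B|}\sum_D\sum_{x,x'\in D}\sum_{z\in M}\xi_{y/x}(z)\xi_{y/x'}(z)=\frac{h}{|B|}\bigl(\nu h+O(|B|\sqrt q)\bigr).
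$$
So there is $z\in M$ such that $\zeta=\Pi_z\xi_y$ satisfies $\|\zeta\|^2\ge\nu h/(2|B|)$. Let $V$ be the valency of $r=r(z,y)$. By \eqref{cell}, $\Pi_z\xi_{y'}=\zeta$ for all $y'\in zr$. Hence
$$
V^2\|\zeta\|^2\le\Bigl\|\sum_{y'\in zr}\xi_{y'}\Bigr\|^2\le Vh+O(V^2\sqrt q),
$$
and so $V=O(|B|)$.

For any $z'\in M$, we have $r(z',y)\subseteq r(z',z)\cdot r$. Thus every basis relation starting in $M$ has valency $O(|B|^2)$. So has its converse, because each fiber is a union of cosets of $M$ and thus has at least $h$ points. Finally, any basis relation is contained in a composition of one relation ending in $M$ and one starting in~$M$.
\end{proof}

\begin{lemma}\label{ind}
The indistinguishing number of $\cY$ is $O(K^2\sqrt q)$.
\end{lemma}

\begin{proof}
Fix $y\ne y'$ and $z$ in $\mF^\times$. It suffices to bound the number of $\beta\in M$ with $\beta z\in c(y,y')$. The cells of $\beta z$ are the sets $\beta D$, where $D$ is a cell of~$z$. By \eqref{cell} and \eqref{xi}, each such $\beta$ is a common zero of the functions
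$$
F_D=\sum_{x\in D}(\xi_{y/x}-\xi_{y'/x})=\sum_{a\in E_D}\pm\xi_a,\qquad E_D=yD^{-1}\triangle\,y'D^{-1}.
$$

Put $\rho=y'/y$. If $E_D$ is empty, then $\rho D=D$. In that case $\rho\in M$, and $\xi_z=\xi_{z/\rho}$ on $D$, because $\xi_z$ is constant on~$D$. By \eqref{diff}, at least $\nu h/K$ of the sets $E_D$ are therefore nonempty. Each has at most $2K$ elements, and each element lies in at most two of them. So we can select $N\ge\nu h/(3K^2)$ cells whose sets $E_D$ are nonempty and pairwise disjoint.

For each selected cell, choose $a_D\in E_D$, and let $\epsilon_D$ be the sign of $\xi_{a_D}$ in $F_D$. By \eqref{xi},
$$
\sum_D\epsilon_D\xi_{a_D}F_D=\nu N+R,
$$
where $R$ is a combination of at most $2KN$ distinct products $\xi_a$ or $\xi_a\xi_{a'}$ with $a\ne a'$. The coefficients have absolute value at most~$1$. Now \eqref{weil} gives
$$
\sum_{\beta\in M}R(\beta)^2\le2KNh+O(K^2N^2\sqrt q).
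$$
At a common zero of the $F_D$ we have $R=-\nu N$. So the number of common zeros in $M$ is $O(Kh/N+K^2\sqrt q)=O(K^3+K^2\sqrt q)$. By Lemma~\ref{val}, this is $O(K^2\sqrt q)$.
\end{proof}

\section{Proofs of Theorems \ref{main1}--\ref{main4}}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $d=1$ the group $G(m,d)$ is regular, and the result follows from Lemma~\ref{known}(i). Let $d\ge2$, let $\cY\ge C=C(m,d)$, and let $\varphi:\cY\to\cY'$ be an algebraic isomorphism. Choose any arc $e$ of $C$ and any pair $e'\in\varphi(r_\cY(e))$. The group $G(m,d)$ is transitive on arcs. So by Lemmas~\ref{graph} and~\ref{gen}, there is a bijection $f$ that takes $e$ to $e'$ and induces the restriction of $\varphi$ to~$C$.

Call a pair $(a,b)$ \emph{correct} if $(a^f,b^f)\in\varphi(r_\cY(a,b))$. Suppose that $(a,b)$ is correct and determines $x$ in~$C$. Since $\varphi$ preserves intersection numbers, there is a point $y$ with
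$$
(a^f,y^f)\in\varphi(r_\cY(a,x))\quad\text{and}\quad(b^f,y^f)\in\varphi(r_\cY(b,x)).
$$
In $C$, the points $y$ and $x$ have the same relations to $a$ and to $b$, so $y=x$. Thus $(a,x)$ and $(b,x)$ are correct.

In particular, the set of correct arcs is closed under $\sigma$ and $\tau$. It contains $e$, and hence all arcs. By Lemma~\ref{det}, all pairs are correct. So $f$ induces $\varphi$, and $\cY$ is separable.

Taking $\varphi$ to be the identity, we see that $\aut(\cY)$ is transitive on each basis relation of $\cY$ that consists of arcs. Let $(a,x)$ and $(a',x')$ lie in an arbitrary basis relation of $\cY$. Choose an arc $(a,b)$ that determines $x$, and a point $b'$ with $r_\cY(a',b')=r_\cY(a,b)$ and $r_\cY(b',x')=r_\cY(b,x)$. An automorphism taking $(a,b)$ to $(a',b')$ must take $x$ to $x'$. Therefore $\cY=\inv(\aut(\cY))$.

Finally, an automorphism of $C$ that fixes the arc $(0,1)$ fixes every point of its line, and so is trivial. Hence $\aut(C)=G(m,d)$, and this group is regular on arcs. Thus $\aut(\cY)\le G(m,d)$. Distinct subgroups give distinct orbits of $(0,1)$, and hence distinct fissions.
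\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
A trivial scheme is separable. Let $\cX$ be a nontrivial cyclotomic scheme. Translations are automorphisms, so it suffices to consider fissions of~$\cX_0$. By Lemma~\ref{red}, such a fission restricts to a fission of $C(p,d)$ on~$\mF^\times$. It is schurian and separable by Theorem~\ref{main2} and Lemma~\ref{known}(ii). Hence $\cX$ is $2$-separable by Lemma~\ref{known}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\cX$ and $\cY$ be as in Section~\ref{s5}. The configurations in question are the fissions of $\cX$. By translation and Lemma~\ref{known}(iii), it suffices to prove that every fission of $\cX_0$ is separable.

If $d=1$, then $w(uh)=uh$, and Lemma~\ref{choice} shows that $z^h$ is admissible. So $\cX$ is the cyclotomic scheme of $M$, and Theorem~\ref{main1} applies.

Let $d\ge2$. By Theorem~\ref{small} and Lemmas~\ref{val} and~\ref{ind}, the maximal valency $K$ and the indistinguishing number $c$ of $\cY$ satisfy
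$$
3cK(K-1)=O(K^4\sqrt q)=O(q^{9/10}).
$$
For large $q$ this is less than $q-1$. The result follows from Lemma~\ref{known}(iv) and~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
The coherent configuration of a Paley graph or tournament is the cyclotomic scheme with $k=2$. So the upper bounds follow from Theorems~\ref{main1} and~\ref{main3} and Lemma~\ref{known}(iii). The lower bound $3$ for the Van Lint--Schrijver graphs with large $t$ is \cite[Corollary~1.3]{P25}.
\end{proof}

\end{document}
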